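\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\tilf}{\tilde{f}}
\DeclareMathOperator{\sign}{sign}

\title[Characterising incoherent surface endomorphisms]{A characterisation of dynamically incoherent surface endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which partially hyperbolic endomorphisms of $\bbT^2$ are dynamically incoherent. Such a map is coherent if and only if the homology classes of the closed transversals to its centre direction lie in an open half-plane, and otherwise no foliation at all is tangent to the centre. It follows that incoherence is both open and closed in the $C^1$ topology, and that every partially hyperbolic endomorphism whose linearisation has eigenvalues of equal modulus is incoherent. We also confirm the incoherence of an example for which Hall and Hammerlindl left the question open.

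\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, Non-invertible dynamics, Dynamical coherence, Homology directions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The centre direction of a non-invertible partially hyperbolic surface map need not integrate to a foliation. Hall and Hammerlindl \cite{HH22b} constructed a map with this defect in many homotopy classes. In this paper we replace their existence theorem by a necessary and sufficient condition which applies to every partially hyperbolic endomorphism of $\bbT^2$. The condition shows that incoherence can be neither created nor destroyed by a partially hyperbolic deformation, and that some homotopy classes force it.

We first fix terminology. A $C^1$ local diffeomorphism $f:\bbT^2\to\bbT^2$ is a \emph{partially hyperbolic endomorphism} if there are a continuous family $\Cone^u$ of closed symmetric cones and an integer $k>0$ such that, for all non-zero $v\in\Cone^u$, the vector $Df\,v$ is interior to $\Cone^u$ and $\|Df^kv\|>\|v\|$. Such a map has a \emph{centre direction} $E^c$. This is a continuous invariant line field, transverse to $\Cone^u$, and every vector outside $E^c$ is eventually mapped into the interior of $\Cone^u$ \cite[Section 2]{CP}. The map is \emph{dynamically coherent} if some $f$-invariant foliation is tangent to $E^c$, and \emph{dynamically incoherent} if not. Foliations here are continuous with $C^1$ leaves. The \emph{linearisation} of $f$ is the non-singular integer matrix $A$ by which it acts on $H_1(\bbT^2,\bbZ)=\bbZ^2$. A \emph{periodic centre annulus} is an open annulus $Y\subset\bbT^2$ with $f^k(Y)=Y$ for some $k>0$, bounded by one or two disjoint $C^1$ circles tangent to $E^c$.

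The first incoherent endomorphisms were found in \cite{HSW} and \cite{HH21} by adapting a diffeomorphism of $\bbT^3$ from \cite{RHRHU}. The main theorem of \cite{HH22b} gives an incoherent example homotopic to each $A$ with integer eigenvalues, at least one of modulus greater than $1$. In the other direction, a map with no periodic centre annulus is coherent \cite{HH22a}. Andersson and Ranter \cite{AR} remark that $E^c$ is then uniquely integrable, and they prove that absolutely partially hyperbolic maps have no such annulus. However, an annulus does not always cause incoherence, as a further example in \cite{HSW} shows. These works do not decide which maps with a periodic centre annulus are coherent. Even for the first example of \cite{HH22b}, incoherence is only stated there as a belief.

Our criterion uses closed transversals. Let $c$ be a continuous unit vector field on $\bbR^2$ which spans the lift of $E^c$. A \emph{transversal} is a piecewise $C^1$ path $\gamma$ in $\bbR^2$ with $\det(\gamma',c)>0$ for all one-sided derivatives. Define
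\begin{multline*}
K(f)=\{rw : r\in\bbQ_{>0},\ w\in2\bbZ^2,\\ \text{and some transversal runs from a point $p$ to $p+w$}\}.
\end{multline*}
If $E^c$ is orientable on $\bbT^2$, these are the positive rational multiples of the homology classes of closed, positively transverse curves. The lattice $2\bbZ^2$ is used to cover the non-orientable case as well. Reversing $c$ replaces $K(f)$ by $-K(f)$.

We will see that the boundary circles of all periodic centre annuli of $f$ have the same homology class $\pm e$, that $e$ is an eigenvector of $A$, and that $K(f)$ contains at least one of $e$ and $-e$. When such annuli exist we write
\[
Ae=\lambda e,\qquad \mu=\det A/\lambda ,
\]
so that $\lambda$ is the degree of $f$ along the annuli and $\mu$ is the degree across them.

\begin{theorem}\label{thm:criterion}
For a partially hyperbolic endomorphism $f:\bbT^2\to\bbT^2$, the following are equivalent.
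\begin{enumerate}
\item $f$ is dynamically coherent.
\item Some foliation of $\bbT^2$, not necessarily invariant, is tangent to $E^c$.
\item Some linear functional is positive on all of $K(f)$.
\item Either $f$ has no periodic centre annulus, or $|\mu|<|\lambda|$ and $K(f)$ contains only one of $e$ and $-e$.
\end{enumerate}
\end{theorem}

There are thus exactly two causes of incoherence. One is the presence of transversals which wind in opposite directions, as produced by the opposing shears of \cite[Section 3]{HH22b}. The other is the inequality $|\mu|\ge|\lambda|$, which is purely homological.

Let $\PH(A)$ be the space of partially hyperbolic endomorphisms with linearisation $A$, with the $C^1$ topology. We show that $K(f)$ is locally constant on this space, which leads to our second result.

\begin{theorem}\label{thm:robust}
The dynamically incoherent maps form an open and closed subset of $\PH(A)$. So do the maps with a periodic centre annulus, and these are precisely the maps for which $E^c$ is not uniquely integrable.
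\end{theorem}

In particular, every incoherent example is robustly incoherent, and can be approximated by real analytic incoherent maps. We can also list the behaviours which occur in each homotopy class. If the eigenvalues of $A$ are not integers, there is no periodic centre annulus and every map in $\PH(A)$ is coherent. For the classes considered in \cite{HH22b}, the answer is as follows.

\begin{theorem}\label{thm:classes}
Let $A$ have integer eigenvalues $\lambda_1,\lambda_2$ with $1\le|\lambda_1|\le|\lambda_2|$ and $|\lambda_2|>1$.
\begin{enumerate}
\item The incoherent maps form a non-empty union of connected components of $\PH(A)$.
\item Every map in $\PH(A)$ is incoherent if and only if $|\lambda_1|=|\lambda_2|$.
\item Suppose $|\lambda_1|<|\lambda_2|$. Then $\PH(A)$ contains a coherent map with a periodic centre annulus if and only if $\det A>0$ or $|\lambda_1|=1$.
\end{enumerate}
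\end{theorem}

The example of \cite[Section 2]{HH22b} has an invariant centre annulus with $\lambda=3$ and $\mu=4$. Theorems \ref{thm:criterion} and \ref{thm:classes} therefore have the following consequence.

\begin{corollary}
The endomorphism constructed in \cite[Section 2]{HH22b} is dynamically incoherent. So is every partially hyperbolic endomorphism homotopic to
$\begin{psmallmatrix}2&0\\0&2\end{psmallmatrix}$.
\end{corollary}

For comparison, we mention some results on diffeomorphisms. Potrie \cite{Pot} proved that coherence is open and closed among partially hyperbolic diffeomorphisms of $\bbT^3$ isotopic to Anosov. Robustly incoherent diffeomorphisms exist on unit tangent bundles of hyperbolic surfaces \cite{BGHP}, and robustly non-integrable dominated splittings exist on $\bbT^2$ \cite{HG}.

Several of our tools have classical sources. The set $K(f)$ is a version of the homology directions of Schwartzman \cite{Sch} and Fried \cite{Fri}, and its description by loops in a finite graph follows Fried. It is dual to the rays of branching foliations on which $A$ is made to act in \cite{HH22a}. The strips of Section \ref{sec:incoherence} are analogues of Novikov components \cite{Nov}, our treatment of a merely continuous line field is in the spirit of Burago and Ivanov \cite{BI}, and the semiconjugacies are those of Franks \cite{Fra}. Along the way we reprove some facts from \cite{HH22a} and \cite{AR}, including those on maps without annuli, so that the argument is self-contained. The main new steps are the counting argument of Proposition \ref{prop:count}, which produces the threshold $|\mu|<|\lambda|$, and the exclusion of all centre foliations in Proposition \ref{prop:nofol}.

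\section{Closed transversals}\label{sec:transversals}

In this section we establish the basic properties of $K=K(f)$. Lift $f$ to a diffeomorphism $\tilf$ of $\bbR^2$ and put
\[
F=\tilf^2,\qquad B=A^2,\qquad \Gamma=2\bbZ^2 .
\]
Then $F(p+w)=F(p)+Bw$ for $w\in\bbZ^2$, and so $F-B$ is bounded. A \emph{centre curve} is an integral curve of $c$, and an \emph{unstable curve} is a transversal tangent to $\Cone^u$. Write $p\prec q$ if a transversal runs from $p$ to $q$, and call $p$ and $q$ \emph{comparable} if $p\prec q$ or $q\prec p$.

The map $\tilf$ and each integer translation either preserve or reverse the orientation of $E^c$, and either preserve or reverse $\prec$. Hence $F^{\pm1}$ and the translations in $\Gamma$ preserve both. We use two further facts throughout.
\begin{itemize}
\item[(T1)] If $J$ is a transversal, then $F^n(J)$ is an unstable curve for all large $n$. The lengths of unstable curves grow under $F$ at a uniform exponential rate.
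\item[(T2)] The relation $\prec$ is transitive and open. Moreover, there is $\delta>0$ such that if an unstable curve of length at least $1$ runs from $p$ to $q$, then $p'\prec q'$ whenever $|p'-p|\le\delta$ and $|q'-q|\le\delta$.
\end{itemize}
The first follows from the definitions by compactness. For the second, parametrise the curve by arc length on $[0,L]$ and add $(1-t/L)(p'-p)+(t/L)(q'-q)$ to it. This perturbation is $C^1$-small, and $\delta$ is uniform because $\Cone^u$ is uniformly transverse to $E^c$.

\begin{lem}\label{lem:noloop}
No point satisfies $p\prec p$. A centre curve is injective, and no two of its points are comparable. A centre curve defined on $[0,\infty)$ tends to infinity.
\end{lem}

\begin{proof}
If one of the first two sentences fails, there is a closed path $\gamma$ made of a transversal, or of a centre curve traversed in one direction or the other, or of one of each. Rotating $c$ by a small angle in the appropriate sense and smoothing it, we obtain a smooth nowhere zero vector field $c'$ with $\det(\gamma',c')>0$. Approximate $\gamma$ by a polygon in general position with the same property, and extract a simple closed subpolygon. Then $c'$ crosses all of its sides inwards or all of them outwards. By the Poincar\'e--Bendixson theorem $c'$ has a zero, a contradiction.

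If a centre curve on $[0,\infty)$ accumulated at a point $z$, it would cross a short transversal through $z$ infinitely often. This is excluded by what we have just shown.
\end{proof}

If a transversal $J$ runs from $p$ to $p+w$ with $w\in\Gamma$, we call the concatenation of the paths $J+kw$, $k\in\bbZ$, a \emph{periodic transversal} with \emph{period} $w$. Any positive multiple of $w$ is called its \emph{direction}. By Lemma \ref{lem:noloop}, $w\ne0$ and a periodic transversal is a properly embedded line. It lies at a bounded distance from $\bbR w$.

\begin{lem}\label{lem:cross}
For each $v\in K$ there is $C_v$ such that $\det(v,q-p)\ge-C_v$ whenever a centre curve runs from $p$ to $q$.
\end{lem}

\begin{proof}
Let $\gamma$ be a periodic transversal with direction $v$. Points where $\det(v,\cdot)$ is very positive lie to its left, and points where it is very negative lie to its right. If $\det(v,q-p)$ is sufficiently negative, some $\Gamma$-translate of $\gamma$ therefore has $p$ on its left and $q$ on its right. But centre curves cross transversals only from right to left.
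\end{proof}

The next lemma says that the large-scale behaviour of unstable curves is governed by finitely many elements of $K$.

\begin{lem}\label{lem:finite}
There are a finite set $S\subset K$ and $C>0$ with the following property. If an unstable curve of length $L$ runs from $p$ to $q$, then there are $v_1,\dots,v_m\in S$ with
\[
m\ge L/C-C\qquad\text{and}\qquad |q-p-(v_1+\dots+v_m)|\le C .
\]
\end{lem}

\begin{proof}
Choose a finite set $V\subset\bbR^2$, with $N$ elements say, such that $V+\Gamma$ is $\delta$-dense. Form a finite directed graph on $V$ with an arrow from $z$ to $z'$ labelled $w\in\Gamma$ whenever $z\prec z'+w$ and $|z'+w-z|\le1+2\delta$. The sum $v$ of the labels along a closed walk at $z$ satisfies $z\prec z+v$, and so lies in $K$. Let $S$ be the set of these sums over closed walks with between $1$ and $N$ arrows.

Let $\gamma:[0,L]\to\bbR^2$ be an unstable curve of unit speed. For $i=0,\dots,\lfloor L\rfloor$, choose $z_i\in V$ and $w_i\in\Gamma$ with $|\gamma(i)-z_i-w_i|\le\delta$. By (T2) the $z_i$ form a walk with labels $w_{i+1}-w_i$, and the sum of these labels is within a bounded distance of $q-p$. Repeatedly delete closed subwalks with at most $N$ arrows until fewer than $N$ arrows remain. The deleted subwalks give the vectors $v_i$.
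\end{proof}

Arbitrarily long unstable curves exist, so $S$ is non-empty. Let $\Sigma$ be the closed cone of non-negative linear combinations of $S$.

\begin{cor}\label{cor:drift}
Let $\ell$ be a linear functional, and consider unstable curves of length $L$ from $p$ to $q$.
\begin{enumerate}
\item If $\ell\ge0$ on $S$, then $\ell(q-p)$ is uniformly bounded below.
\item If $\ell>0$ on $S$, then $\ell(q-p)\to\infty$ uniformly as $L\to\infty$. In particular, $\ell(B^nv)\to\infty$ for all $v\in K$.
\item If $v\in K$, then $B^nv\in\Sigma$ for all large $n$.
\end{enumerate}
\end{cor}

\begin{proof}
The estimates on $\ell(q-p)$ are immediate from Lemma \ref{lem:finite}. For the remaining claims, we may assume that $v$ is the period of a periodic transversal $\gamma$. For large $n$, the curve $F^n(\gamma)$ is unstable with period $B^nv$, and the length of one period tends to infinity. This completes (2). Following $k$ periods shows that $kB^nv$ is within $C$ of $\Sigma$ for every $k$, which gives (3).
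\end{proof}

\begin{lem}\label{lem:convex}
We have $AK=\pm K$ and $BK=K$, and the eigenvalues of $A$ are real. The set $K$ consists of the non-zero rational vectors in a ray, in a line, or in a sector of angle at most $\pi$. In the last case each boundary ray may or may not be included.
\end{lem}

\begin{proof}
Let $\epsilon=1$ if $\tilf$ preserves $\prec$ and $\epsilon=-1$ otherwise. Applying $\tilf$ to a relation $p\prec p+w$ gives $\epsilon AK\subset K$. Applying $\tilf^{-1}$ to $p\prec p+|\det A|w$ gives $\epsilon A^{-1}K\subset K$.

By Peano's theorem there is a centre curve $\beta$ defined on $[0,\infty)$, and it tends to infinity. If $u$ is a limit point of $\beta(t)/|\beta(t)|$, then $\det(v,u)\ge0$ for all $v\in K$ by Lemma \ref{lem:cross}. So $K$ lies in a closed half-plane. Two periodic transversals with linearly independent periods $v$ and $w$ meet at some point $z$, and then $z\prec z+iv+jw$ for all integers $i,j>0$. Thus $K$ contains every rational vector between $v$ and $w$, and has the stated form.

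Finally, $\epsilon A$ preserves the closure $\overline K$, which is a ray, a line, a half-plane or a sector of angle less than $\pi$. In each case it has a real eigenvector.
\end{proof}

From now on we speak of $K$ itself as a ray, line, sector or half-plane.

\section{The four types}\label{sec:types}

We now relate the shape of $K$ to the eigenvalues of $A$. Suppose that $\ell$ is a non-zero linear functional with $\ell\circ B=\kappa\ell$ and $\kappa>1$. Since $F-B$ is bounded, the limit $h_\ell=\lim\kappa^{-n}\ell\circ F^n$ exists and is continuous, $h_\ell-\ell$ is bounded, and
\begin{equation}\label{eq:semi}
h_\ell\circ F=\kappa h_\ell,\qquad h_\ell(p+w)=h_\ell(p)+\ell(w)\quad\text{for }w\in\bbZ^2 .
\end{equation}
If $\ell\ge0$ on $K$, then $h_\ell$ is non-decreasing along transversals by (T1) and Corollary \ref{cor:drift}(1). Note also that $h_\ell$ cannot be constant along every transversal: it would then be constant on each of the open sets $\{q:p\prec q\}$, and hence on $\bbR^2$.

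The idea of the next proposition is that an unstable curve crosses about $\kappa_1^n$ of the $n$th preimages of a closed transversal, and that each crossing uses up about $\kappa_2^{-n}$ of a finite quantity.

\begin{prop}\label{prop:count}
Let $\ell_1,\ell_2$ be linearly independent functionals which are non-negative on $K$ and satisfy $\ell_i\circ B=\kappa_i\ell_i$. If $\ell_1(e)=0$ for some $e\in K$, then $\kappa_1<\kappa_2$.
\end{prop}

\begin{proof}
We have $Be=\kappa_2e$ and $\ell_1+\ell_2>0$ on $K$, so $\kappa_2>1$ by Corollary \ref{cor:drift}(2). We may therefore assume that $\kappa_1>1$ as well. Both functions $h_i=h_{\ell_i}$ are non-decreasing along transversals.

Let $\gamma$ be a periodic transversal with direction $e$. By (T1) we may take it to be unstable. Along $\gamma$ the function $h_1$ is monotone and periodic, so it has a constant value $t_0$. By (T2), each point $z$ within $\delta$ of $\gamma$ satisfies $p\prec z\prec q$ for some $p,q\in\gamma$. Hence $h_1=t_0$ on the whole $\delta$-neighbourhood of $\gamma$.

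By (T1) and Corollary \ref{cor:drift}(2), there is $k$ such that $h_1+h_2$ increases by at least $1$ along the $F^k$-image of any unstable curve of length $\delta$. If $h_1$ is constant along such a curve, then \eqref{eq:semi} shows that $h_2$ increases along it by at least $\eta=\kappa_2^{-k}$.

Fix an unstable curve $J$ along which $h_1$ is not constant. For $t\in\bbR$, the set $J\cap h_1^{-1}(t)$ is empty, a point or a subarc. Let $j(t)\ge0$ be the increase of $h_2$ along it. These sets are disjoint, so $\sum_tj(t)<\infty$. By dominated convergence,
\begin{equation}\label{eq:tail}
s\cdot\#\{t:j(t)\ge s\}\to0\qquad\text{as }s\to0^+ .
\end{equation}

The group $\ell_1(\Gamma)$ is infinite cyclic, and the values of $\ell_1$ at the endpoints of $F^n(J)$ differ by a fixed positive multiple of $\kappa_1^n$, up to a bounded error. So there is $a>0$ such that, for large $n$, there are at least $a\kappa_1^n$ values $\ell_1(w)$, $w\in\Gamma$, for which $F^n(J)$ passes right across the $\delta$-neighbourhood of $\gamma+w$. For each of them, $F^n(J)$ has a subarc of length $\delta$ on which $h_1=t_0+\ell_1(w)$. Pulling this subarc back by $F^n$ gives
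\[
j\big(\kappa_1^{-n}(t_0+\ell_1(w))\big)\ge\eta\kappa_2^{-n}.
\]
Taking $s=\eta\kappa_2^{-n}$ in \eqref{eq:tail}, we conclude that $a\eta(\kappa_1/\kappa_2)^n\to0$.
\end{proof}

Call $e\in K$ an \emph{edge} if $K$ lies in a closed half-plane bounded by $\bbR e$.

\begin{prop}\label{prop:types}
If $K$ has edges, they span a single $A$-invariant line. Let $\lambda$ be the eigenvalue of $A$ on this line and $\mu$ the other eigenvalue; both are integers. The map $f$ is of exactly one of the following types.
\begin{itemize}
\item[(I)] $K$ is a half-plane with no edge. The eigenvalues of $A$ have distinct moduli.
\item[(II)] $K$ is a ray, or a sector of angle less than $\pi$ which meets exactly one of its boundary rays. Here $|\mu|<|\lambda|$, and $|\mu|=1$ in the case of a ray.
\item[(III)] $K$ is a half-plane which meets exactly one of its boundary rays. Here $1<|\lambda|\le|\mu|$.
\item[(IV)] $K$ contains two opposite edges $e$ and $-e$.
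\end{itemize}
In types I and II, there is a functional $\ell$ which is positive on $K$ and satisfies $\ell\circ A=\nu\ell$ with $|\nu|>1$.
\end{prop}

\begin{proof}
We go through the shapes allowed by Lemma \ref{lem:convex}. Whenever the edges span a single line, this line is rational, and it is invariant because $AK=\pm K$. If $K$ is a line, or a half-plane meeting both boundary rays, then $f$ has type IV.

Suppose $K$ is the ray through $e$. Then $|\lambda|>1$ by Corollary \ref{cor:drift}(2). A non-zero functional $\ell_0$ vanishing on $e$ satisfies $\ell_0\circ B=\mu^2\ell_0$, and both $\ell_0$ and $-\ell_0$ are non-negative on $K$. If $|\mu|>1$, then $h_{\ell_0}$ would be constant along all transversals. So $|\mu|=1$ and $f$ has type II. For $\ell$ we take the functional with $\ell\circ A=\lambda\ell$ and $\ell(e)=1$.

Suppose $K$ is a sector of angle less than $\pi$. As $\det B>0$, the map $B$ preserves each boundary ray. So $\overline K=\{\ell_1\ge0,\ \ell_2\ge0\}$, where $\ell_i\circ B=\kappa_i\ell_i$ and $0<\kappa_1\le\kappa_2$. Proposition \ref{prop:count}, with the indices exchanged, shows that $\ell_2>0$ on $K$. If $\ell_1$ were also positive on $K$, then $\ell_2/\ell_1$ would be bounded on $\Sigma\setminus\{0\}$. This ratio is unbounded on $K$ and does not decrease along $B$-orbits, which contradicts Corollary \ref{cor:drift}(3). So $K$ meets $\ker\ell_1$, and Proposition \ref{prop:count} gives $\mu^2=\kappa_1<\kappa_2=\lambda^2$. This is type II, with $\ell=\ell_2$.

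It remains to treat $\overline K=\{\ell\ge0\}$ when $K$ meets at most one boundary ray. The line $\ker\ell$ is $A$-invariant. Choose linear coordinates $(x,y)$ with $x=\ell$ in which $K$ does not meet the negative $y$-axis. Then
\begin{equation}\label{eq:coords}
B(x,y)=\kappa\,(x,\ bx+\rho y)
\end{equation}
with $\kappa,\rho>0$, and $B$ acts on slopes by $T(s)=\rho s+b$. By Corollary \ref{cor:drift}(3), for a dense set of $s\in\bbR$ the number $T^n(s)$ is eventually the slope of a vector in $\Sigma\cap\{x>0\}$.

If $K$ has no edge, the slopes of these vectors are bounded, and this forces $\rho<1$. Thus $\kappa$ is the larger of two distinct eigenvalues of $B$, and $\kappa>1$ because $\det B\ge1$. This is type I. If $K$ meets the positive $y$-axis, the slopes are still bounded below, and this forces
\begin{equation}\label{eq:rho}
\rho<1,\qquad\text{or}\qquad\rho=1\text{ and }b>0 .
\end{equation}
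As $\rho=\lambda^2/\mu^2$, we get $|\lambda|\le|\mu|$. The functional $x+\varepsilon y$ is positive on the finite set $S$ for small $\varepsilon>0$, so $|\lambda|>1$ by Corollary \ref{cor:drift}(2). This is type III.
\end{proof}

Proposition \ref{prop:annulus} will show that $\lambda$ and $\mu$ agree with the numbers defined in the introduction.

\section{Coherence}\label{sec:coherence}

In this section we construct a centre foliation for maps of types I and II. The leaves will come from the following lemma.

\begin{lem}\label{lem:future}
Let $U\subset\bbR^2$ be an open set such that $p\in U$ and $p\prec q$ imply $q\in U$. Then no two points of $\partial U$ are comparable, and $\partial U$ is a one-dimensional $C^1$ submanifold tangent to $E^c$.
\end{lem}

\begin{proof}
Let $z\in\partial U$. Since $\prec$ is open, $z\prec q$ implies $q\in U$, and $p\prec z$ implies $p\notin\overline U$. This proves the first claim. Take coordinates in which $E^c(z)$ is horizontal and upward vertical segments near $z$ are transversals. There is a small rectangle centred at $z$ whose top side lies in $U$ and whose bottom side misses $\overline U$. Each vertical segment of the rectangle meets $\partial U$ exactly once. So in the rectangle $\partial U$ is the graph of a function, which is continuous because its graph is compact. No chord of the graph is a transversal in either direction, so every chord is tangent to $E^c$ somewhere. The difference quotients of the function therefore converge to the slope of $E^c$.
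\end{proof}

\begin{prop}\label{prop:coherent}
If $f$ has type I or II, then it is dynamically coherent.
\end{prop}

\begin{proof}
Let $\ell$ and $\nu$ be as in Proposition \ref{prop:types} and put $h=h_\ell$. Then $h=\lim\nu^{-n}\ell\circ\tilf^n$, so $h\circ\tilf=\nu h$. If $p\prec q$, then
\[
\nu^{2n}\big(h(q)-h(p)\big)=h(F^nq)-h(F^np)\to\infty
\]
by Corollary \ref{cor:drift}(2). Thus $h$ is strictly increasing along transversals. It follows that $h^{-1}(t)$ is the boundary of $\{h>t\}$, so it is a $C^1$ submanifold tangent to $E^c$ by Lemma \ref{lem:future}. In the local coordinates of that lemma, $(x,y)\mapsto(x,h(x,y))$ is continuous and injective, and hence is a chart in which the level sets are horizontal. The components of the level sets therefore form a foliation tangent to $E^c$. It is invariant under $\tilf$ and under $\bbZ^2$, and so descends to an invariant foliation of $\bbT^2$.
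\end{proof}

When $K$ is a half-plane, we can control all centre curves at once.

\begin{lem}\label{lem:level}
Suppose that $f$ has type I or III, and write $\overline K=\{\ell\ge0\}$. Then $h_\ell$ is constant along every centre curve. In type I, the direction $E^c$ is therefore uniquely integrable.
\end{lem}

\begin{proof}
Use the coordinates of \eqref{eq:coords}. In both types $\kappa>1$ and \eqref{eq:rho} holds. Let a centre curve run from $p$ to $q$, and write $\kappa^{-n}(F^nq-F^np)=(x_n,y_n)$. Then $x_n\to a=h_\ell(q)-h_\ell(p)$, and
\[
y_{n+1}=\rho y_n+bx_n+O(\kappa^{-n}).
\]
We apply Lemma \ref{lem:cross} to the centre curves from $F^np$ to $F^nq$.

If $\rho<1$, then $(x_n,y_n)\to au$ with $u=(1,b/(1-\rho))$. Hence $a\det(v,u)\ge0$ for all $v\in K$. As $u$ is interior to $\overline K$, the determinant takes both signs, and $a=0$.

If $\rho=1$ and $b>0$, then $y_n/n\to ab$, and there is an edge $e$ on the positive $y$-axis. Take $v\in K$ with $\ell(v)>0$. The inequality for $v$, divided by $n\kappa^n$, gives $a\det(v,e)\ge0$ in the limit. The inequality for $e$, divided by $\kappa^n$, gives $a\det(e,v)\ge0$. Again $a=0$.

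In type I, it follows that every centre curve lies in a leaf of the foliation of Proposition \ref{prop:coherent}.
\end{proof}

\section{Annuli and incoherence}\label{sec:incoherence}

In this section we identify edges with periodic centre annuli and prove Theorems \ref{thm:criterion} and \ref{thm:robust}.

For the next three lemmas, suppose that $K$ has an edge $e$, scaled to be primitive in $\bbZ^2$. Let $\ell$ be a functional with kernel $\bbR e$ which is non-negative on $K$, and let $y$ be a functional with $y(e)=1$. The \emph{width} of a set is the diameter of its image under $\ell$. A \emph{vertical transversal} is a periodic transversal with direction $e$ or $-e$. Up to reversing their direction, vertical transversals are permuted by $\tilf$ and by $\bbZ^2$. Let $R$ be their union. The \emph{strip} of a vertical transversal $\gamma$ is the open set
\[
X(\gamma)=\{z: p\prec z\prec q\text{ for some }p,q\in\gamma\}.
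\]

\begin{lem}\label{lem:strips}
The strips are the connected components of $R$. Each strip $X$ has finite width, and for $w\in\bbZ^2$ we have $X+w=X$ if and only if $w\in\bbZ e$.
\end{lem}

\begin{proof}
A point of $X(\gamma)$ lies on a transversal from some $p\in\gamma$ to the translate of $p$ by a period of $\gamma$. It therefore lies on a vertical transversal which meets $\gamma$. If two vertical transversals meet, their intersection is invariant under a non-zero multiple of $e$. It is then unbounded in both directions along each curve, so the two curves have the same strip. Hence $X(\gamma)$ is the union of the vertical transversals which meet $\gamma$. It follows that strips are connected, that they cover $R$, and that any two are equal or disjoint.

Let $X=X(\gamma)$. The function $\ell$ has the same maximum and minimum on $\gamma+e$ as on $\gamma$, so $\gamma+e$ cannot lie strictly on one side of $\gamma$. Thus the two curves meet, and $X+e=X$. Now suppose that $X+w=X$, and let $p\in\gamma$. Then $p\pm2w\in X$, so $p+me\prec p\pm2w$ for a suitable even integer $m$. As $\ell\ge0$ on $K$, this gives $\ell(w)=0$. Finally, if $\ell(w)$ is large, $X$ is disjoint from $\gamma-w$ and $\gamma+w$ and so lies between them.
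\end{proof}

The first two claims of the next lemma have counterparts in \cite[Section 2]{HH22a} and \cite[Section 3]{AR}.

\begin{lem}\label{lem:compare}
Let $X$ be a strip. The sets $F^n(X)$, $n\ge0$, are integer translates of finitely many strips. We have $|\lambda|>1$, and there is $M$ such that any $p,q\in X$ with $|y(q-p)|>M$ are comparable.
\end{lem}

\begin{proof}
For a strip $X$, let $X^\delta$ be the closed set of points whose open $\delta$-ball lies in $X$. Strips which are not integer translates of one another have disjoint images in $\bbT^2$. So up to translation, only finitely many strips have $X^\delta\ne\varnothing$. If $\gamma\subset X$ is a vertical transversal, then by (T1) and (T2),
\begin{equation}\label{eq:core}
F^n(\gamma)\subset F^n(X)^\delta\qquad\text{for all large }n.
\end{equation}
This proves the first claim. In particular, the widths of the sets $F^n(X)$ are bounded.

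Let $w$ be a period of $\gamma$, and choose a compact set $Q\subset X^\delta$ with $Q+\bbZ w=X^\delta$. By compactness there are $p_0\in\gamma$ and $k$ with $p_0\prec z\prec p_0+kw$ for all $z\in Q$. Hence each point of $Q+iw$ precedes each point of $Q+jw$ when $j-i\ge k$. So there are $M_0$ and a sign $\epsilon_X$ such that
\begin{equation}\label{eq:order}
p,q\in X^\delta\ \text{ and }\ \epsilon_X\,y(q-p)>M_0\qquad\Longrightarrow\qquad p\prec q .
\end{equation}
By the finiteness above, one $M_0$ serves for all strips.

Suppose that $|\lambda|=1$. Then every $F^n(\gamma)$ has period $w$. For large $n$, consider an arc of $F^n(\gamma)$ from a point $p$ to $p+w$. A point $z$ of this arc satisfies neither $z\prec p$ nor $p+w\prec z$, so $|y(z-p)|\le M_0+|y(w)|$ by \eqref{eq:core} and \eqref{eq:order}. These arcs thus have bounded diameter, while their lengths tend to infinity. Eventually one of them contains an unstable subarc of length at least $1$ whose endpoints are within $\delta$. By (T2) this contradicts Lemma \ref{lem:noloop}. So $\lambda^2\ge4$.

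Now let $p,q\in X$ and put $d_n=y(F^nq-F^np)$. The functional $y\circ B-\lambda^2y$ is a multiple of $\ell$, and the widths of $F^n(X)$ are bounded. So $|d_{n+1}-\lambda^2d_n|\le M$ for a constant $M$ depending only on $X$. If $|d_0|>M$, then $|d_n|\ge3^n|d_0|$. By \eqref{eq:core} and \eqref{eq:order}, the points $F^np$ and $F^nq$ are comparable for large $n$, and hence so are $p$ and $q$.
\end{proof}

\begin{lem}\label{lem:cofinite}
If $J$ is a transversal and the widths of $F^n(J)$, $n\ge0$, are bounded, then $J\setminus R$ is finite. Moreover, $R$ is dense in $\bbR^2$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_k$ be distinct points of $J\setminus R$, listed in order along $J$. For large $n$, the curve $F^n(J)$ is unstable and the points $F^np_i$ are separated along it by arcs of length at least $1$. In the cylinder $\bbR^2/2\bbZ e$, these points lie in an annulus of bounded width. So if $k$ exceeds a bound independent of $n$, there are $i<j$ and an even integer $m$ with $|F^np_j-F^np_i-me|\le\delta$. By (T2), $F^np_i\prec F^np_i+me$. Then $F^np_i$ lies in $R$, and so does $p_i$, a contradiction.

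If instead the widths are unbounded, then some $F^n(J)$ crosses a translate of a given vertical transversal. Thus every transversal meets $R$, and $R$ is dense.
\end{proof}

\begin{prop}\label{prop:annulus}
The map $f$ has a periodic centre annulus if and only if $K$ has an edge. In this case the homology class of the boundary circles of any such annulus is parallel to the edges, and $E^c$ is not uniquely integrable.
\end{prop}

\begin{proof}
Let $Y=f^k(Y)$ be a periodic centre annulus. By Lemma \ref{lem:noloop}, a boundary circle has a non-zero homology class $e'$. Applying Lemma \ref{lem:cross} to long arcs of a lift of this circle, we find a functional $\ell'$ with kernel $\bbR e'$ which is non-negative on $K$. The components of the lift of $Y$ avoid all lifts of the circle, so their images under $\ell'$ have uniformly bounded diameter. If a transversal $J$ lies in such a component, then so does each $F^{kn}(J)$. By Corollary \ref{cor:drift}(2), $\ell'$ vanishes at some element of $S$. This element is an edge parallel to $e'$.

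Conversely, suppose that $K$ has an edge $e$, and use the notation above. A \emph{centre line} will mean a complete centre curve whose image is invariant under translation by $e$. Every $z\in R$ is comparable to a point of $z+\bbZ e$, so centre lines are disjoint from $R$. Distinct centre lines are also disjoint from each other. Indeed, if two of them met at $z$, they would meet again at $z+e$, and their union would contain a Jordan curve. By density, some strip would meet the inside of this curve. This is impossible, since a strip is connected, unbounded and disjoint from both lines.

By Lemma \ref{lem:compare}, there is a strip $X$ such that $F^k(X)$ is an integer translate of $X$ for some $k>0$. We have $X=U^+\cap U^-$, where
\[
U^+=\{z:p\prec z\text{ for some }p\in X\},\quad U^-=\{z:z\prec q\text{ for some }q\in X\}.
\]
Both sets are invariant under translation by $e$. Lemma \ref{lem:future} applies to $U^+$, and to $U^-$ after reversing $c$. So $\partial U^+$ and $\partial U^-$ are properly embedded submanifolds tangent to $E^c$. Neither contains two comparable points, so both avoid $R$. In the cylinder $\bbR^2/\bbZ e$, each of their components is thus trapped between two vertical transversals, and so is a circle. These circles are essential by Lemma \ref{lem:noloop}, and therefore lift to centre lines. Together they form a locally finite family of disjoint essential circles, which avoids $X/\bbZ e$ and contains its boundary. Since $X/\bbZ e$ is connected and has finite width, it is the open annulus between two of them.

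By Lemma \ref{lem:strips}, this annulus projects injectively to an annulus $Y\subset\bbT^2$, and $f^{2k}(Y)=Y$. Integer translates of centre lines are centre lines. Hence the two boundary circles project to embedded circles which avoid $Y$ and are equal or disjoint. So $Y$ is a periodic centre annulus.

Finally, a centre curve on $[0,\infty)$ which starts in $X$ tends to infinity and has no two comparable points. By Lemma \ref{lem:compare} it must leave $X$. Where it first does so it meets a centre line in $\partial X$, and unique integrability fails at that point.
\end{proof}

\begin{prop}\label{prop:nofol}
If $f$ has type III or IV, then no foliation of $\bbT^2$ is tangent to $E^c$.
\end{prop}

\begin{proof}
There is $W$ such that every centre curve has width at most $W$. In type III this follows from Lemma \ref{lem:level}, and in type IV from Lemma \ref{lem:cross} applied to $e$ and $-e$.

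Suppose that there is a foliation tangent to $E^c$, and lift it to $\bbR^2$. Let $\gamma$ be a vertical transversal and let $\beta:\bbR\to\bbR^2$ be the leaf through a point of $\gamma$, parametrised as a centre curve. If two distinct points of this leaf differed by an integer multiple of $e$, the leaf would be invariant under that translation. It would then contain two points of $\gamma$, contrary to Lemma \ref{lem:noloop}. So $\beta$ projects injectively to the cylinder $\bbR^2/2\bbZ e$.

The projected leaf has finite width, so it accumulates at some point as $t\to\infty$. Hence there are a straight transversal $J$, times $t_i\to\infty$ and even integers $m_i$ such that $z_i=\beta(t_i)-m_ie$ are distinct points of $J$. Shrink $J$ to the smallest closed segment containing all the $z_i$, and let $p$ and $q$ be its endpoints. For all $n$, $i$ and $j$,
\[
|\ell(F^nz_i-F^nz_j)|=|\ell(F^n\beta(t_i)-F^n\beta(t_j))|\le W,
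\]
and so $|\ell(F^nq-F^np)|\le W$. Applying Corollary \ref{cor:drift}(1) to the initial and final subarcs of $F^n(J)$ for large $n$, we see that the widths of $F^n(J)$ are bounded.

By Lemma \ref{lem:cofinite}, $J\setminus R$ is finite. So infinitely many $z_i$ lie in a single strip $X$, and the corresponding points $\beta(t_i)$ lie in $X$ too. These points tend to infinity, so two of them are comparable by Lemma \ref{lem:compare}. This contradicts Lemma \ref{lem:noloop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Each of the four conditions holds in types I and II and fails in types III and IV. For (1) and (2), this is the content of Propositions \ref{prop:coherent} and \ref{prop:nofol}. For (3) it follows from Proposition \ref{prop:types}, and for (4) from Propositions \ref{prop:types} and \ref{prop:annulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
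An unstable cone family $\Cone^u$ for $f\in\PH(A)$ is also one for every $g$ in a $C^1$-neighbourhood of $f$. On $\bbR^2$, the non-zero vectors of $\Cone^u$ form two half-cone families. Orient the centre direction of each $g$ so that the same half is positively transverse. Then all of these maps have the same unstable curves. Let $K_0$ be the set of rational directions of periodic unstable curves. By (T1), each $v\in K(g)$ has $B^nv\in K_0$ for some $n$. Conversely, $K_0\subset K(g)$ and $BK(g)=K(g)$. Hence
\[
K(g)=\bigcup_{n\ge0}B^{-n}K_0=K(f).
\]
The type is determined by $K$, so it is locally constant on $\PH(A)$. The incoherent maps are those of types III and IV. By Proposition \ref{prop:annulus} and Lemma \ref{lem:level}, the existence of a periodic centre annulus and the failure of unique integrability each mean that the type is not I.
\end{proof}

\section{General construction}\label{sec:construction}

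To prove Theorem \ref{thm:classes}, we need examples of types II and IV in prescribed homotopy classes. As in \cite{HH22b}, we use skew products
\[
f(x,y)=(g(x),\ \lambda y+\varphi(x)),
\]
where $|\lambda|\ge2$, the map $g$ is a smooth covering of $\bbS^1=\bbR/\bbZ$ of degree $\mu$, and $\varphi(x+1)=\varphi(x)+t$ with $t\in\bbZ$. The linearisation is $\begin{psmallmatrix}\mu&0\\t&\lambda\end{psmallmatrix}$. We find the centre direction by summing a series, following \cite{RHRHU} and \cite{HH21}.

If $|\mu|=1$, let $a=1/2$. Otherwise choose $a<1/2$ with $(|\mu|-2a)/(1-2a)>|\lambda|$ and $a>0$. Divide $(-a,a)$ into four equal open intervals $I_1,\dots,I_4$, numbered from left to right. Let $I$ be their union and $P$ the set of their midpoints. Let $g_0$ be a smooth, odd, increasing diffeomorphism of $\bbR$ which commutes with translation by $a/2$. We require that its fixed points in $[-a,a]$ be the points of $P$, where $g_0'<1$, and the endpoints of the $I_j$, where $g_0'>|\lambda|$.

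Choose an isometry $\tau$ of $\bbS^1$ and a locally constant function $\sigma:I\setminus P\to\{\pm1\}$ from a row of the following table. A list of four signs gives the values of $\sigma$ on $I_1,\dots,I_4$.
\[
\begin{array}{c|c|c|c}
 & \text{conditions} & \tau(x) & \sigma\\ \hline
\text{(a)} & \lambda\mu>0,\ \lambda t>0 & \sign(\mu)\,x & (+,+,+,+)\\
\text{(b)} & \lambda\mu>0 & \sign(\mu)\,x & (+,-,-,+)\\
\text{(c)} & \mu<0<\lambda & -x & (+,+,-,-)\\
\text{(d)} & \mu=1,\ \lambda<0 & x+1/2 & (+,+,-,-)\\
\text{(e)} & \mu=1,\ \lambda<0 & x+1/2 & \sign\cos2\pi(x-1/8)\\
\text{(f)} & \mu=-1,\ \lambda>0 & 3/4-x & \sign\cos2\pi(x-1/8)
\end{array}
\]
Put $g=\tau\circ g_0$ on $[-a,a]$. If $|\mu|\ge2$, the choice of $a$ allows us to extend this to a smooth covering of degree $\mu$ with $|g'|>|\lambda|$ on $[a,1-a]$. In every row, $g$ permutes the intervals $I_j$, orbits in $I$ converge to $P$, and $|g'|>|\lambda|$ outside $I$. Furthermore,
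\begin{equation}\label{eq:signs}
\sigma\circ g=\sign(\lambda\mu)\,\sigma .
\end{equation}

Let $\varphi'$ be a smooth function with compact support in $I$ and integral $t$, such that $\lambda\sigma\varphi'\ge0$ with strict inequality on a punctured neighbourhood of $P$. In rows (a)--(d) we also ask that $\varphi'\ne0$ on $P$. Such a function exists because $\lambda t>0$ in row (a), and $\sigma$ takes both signs in the other rows.

\begin{prop}\label{prop:examples}
The map $f$ is partially hyperbolic. It has type IV in rows (b)--(d) and type II in rows (e) and (f). In row (a), it has type II if $|\mu|<|\lambda|$ and type III otherwise.
\end{prop}

\begin{proof}
On the open set $\Omega=\bigcup_{n\ge0}g^{-n}(I)$, orbits converge locally uniformly to $P$, where $|g'|<1$. So the series
\[
s(x)=\sum_{n\ge0}\lambda^{-n-1}(g^n)'(x)\,\varphi'(g^nx)
\]
defines a continuous function on $\Omega$, and it satisfies $\lambda s=\varphi'+g'\cdot(s\circ g)$. It follows that the line field $E$ spanned by $(1,-s(x))$ for $x\in\Omega$, and by $(0,1)$ for $x\notin\Omega$, is $Df$-invariant. By \eqref{eq:signs}, every non-zero term of the series at $x\in I\setminus P$ has sign $\sigma(x)$, and the terms with large $n$ are non-zero. So $\sigma s>0$ on $I\setminus P$. In rows (a)--(d), the same argument shows that $s$ has the sign of $\sigma$ on the whole of each $I_j$.

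To see that $E$ is continuous, we show that $|s(x)|\to\infty$ as $x$ approaches $\bbS^1\setminus\Omega$. Let $N$ be the set of points of $I$ at distance at least $\varepsilon$ from $\partial I$. For small $\varepsilon$, the set $N$ contains $P$ and the support of $\varphi'$ in its interior, and $|g'|\ge\theta|\lambda|$ outside $N$ for some $\theta>1$. If the orbit of $x\in\Omega\setminus N$ first enters $N$ at time $n$, then $|s(x)|\ge\theta^n|s(g^nx)|$. The factor $|s(g^nx)|$ is bounded away from zero. In rows (a)--(d) this holds because $s\ne0$ on $N$. In rows (e) and (f) it holds because $g$ is a homeomorphism, so that first entry points stay away from $P$. As $x$ approaches the closed invariant set $\bbS^1\setminus\Omega$, we have $n\to\infty$, and the claim follows.

Let $\chi_1$ and $\chi_2$ be the logarithms of the norms of $Df$ on $E$ and on $T\bbT^2/E$. An ergodic measure for $f$ is carried either by $P\times\bbS^1$ or by $(\bbS^1\setminus\Omega)\times\bbS^1$. In the first case $\int\chi_1=\int\log|g'|<0$ and $\int\chi_2=\log|\lambda|$. In the second, $\int\chi_1=\log|\lambda|$ and $\int\chi_2=\int\log|g'|>\log|\lambda|$. So the continuous functions $\chi_2$ and $\chi_2-\chi_1$ have positive integrals for all invariant measures, and their Birkhoff averages of some fixed length are positive everywhere. A function is cohomologous to its Birkhoff averages. After rescaling the norms on $E$ and $E^\perp$, we may therefore assume that $\chi_2>\max(0,\chi_1)$. Since $Df$ is triangular with respect to $E\oplus E^\perp$, the cones $\{\|v_E\|\le C\|v_{E^\perp}\|\}$ form an unstable cone family for large $C$. Thus $f$ is partially hyperbolic with $E^c=E$.

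The sets $I_j\times\bbS^1$ are periodic centre annuli, so the edges of $K$ are vertical, and $\lambda$ and $\mu$ have their earlier meaning. In rows (b)--(d), the function $s$ has no zero in $\Omega$. Setting $1/s=0$ outside $\Omega$, we obtain a continuous form $dx+dy/s$ with kernel $E^c$. On the upward vertical circles over $P$, this form takes both signs. So $K$ contains $(0,1)$ and $(0,-1)$, and $f$ has type IV.

In row (a), $s>0$ on $\Omega$. In rows (e) and (f), $\Omega=I$ and $\sigma$ has the same value on the two sides of each point of $\partial I$. In these three rows, $s$ therefore extends to a continuous map $\bbS^1\to[-\infty,\infty]$, and
\[
\omega=\frac{dy+s\,dx}{\sqrt{1+s^2}}
\]
extends to a continuous form with kernel $E^c$. Orient $E^c$ so that $\omega$ is positive on transversals. A vertical transversal cannot meet the centre lines over $\bbS^1\setminus\Omega$, so it lies over one component of $\Omega$. There $s\,dx$ is exact. Integrating $dy+s\,dx>0$ over one period shows that the period is a positive multiple of $(0,1)$. So $f$ does not have type IV, and Proposition \ref{prop:types} decides between types II and III.
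\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Label the eigenvalues $\lambda$ and $\mu$ in either order. Completing a primitive $\lambda$-eigenvector to a basis of $\bbZ^2$, we may assume that $A=\begin{psmallmatrix}\mu&0\\t&\lambda\end{psmallmatrix}$. Conjugating by $\begin{psmallmatrix}1&0\\k&1\end{psmallmatrix}$ changes $t$ by an arbitrary multiple of $\lambda-\mu$.

(1) If $\det A>0$, use row (b) with $\lambda=\lambda_2$. If $\det A<0$, use row (c) when the positive eigenvalue exceeds $1$, and row (d) when it equals $1$. In each case we obtain an incoherent map in $\PH(A)$, and Theorem \ref{thm:robust} gives the rest.

(2) If $|\lambda_1|=|\lambda_2|$, then Proposition \ref{prop:types} excludes types I and II, so every map in $\PH(A)$ is incoherent. If $|\lambda_1|<|\lambda_2|$, then $A$ itself is partially hyperbolic and coherent.

(3) The maps in question are those of type II. Put $\mu=\lambda_1$ and $\lambda=\lambda_2$. If $\det A>0$, arrange that $\lambda t>0$ and use row (a). If $\det A<0$ and $|\mu|=1$, use row (e) or (f). Conversely, suppose that $f$ has type II and $\det A<0$. One of $\pm A$ preserves $K$, and it reverses orientation. If $K$ were a sector, this map would exchange its two boundary rays, although only one of them meets $K$. So $K$ is a ray, and $|\lambda_1|=1$ by Proposition \ref{prop:types}.
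\end{proof}

\end{document}
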